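# Efficient estimation of subspaces and spectral functionals from observations of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random matrix theory provides estimators of subspaces and other spectral quantities, called G-estimators, that remain consistent when the dimension $M$ and the number of snapshots $N$ grow at the same rate. Their mean square error generally stays above the Cramér–Rao bound, and it has not been known whether the estimators or the bound are at fault. We determine the exact asymptotic minimax error. We prove that the whole Bhattacharyya series, classically a bound for unbiased estimators, bounds the local risk of *every* estimator in this regime. G-estimators attain it, in both the information plus noise model and the sample covariance model. We then treat the noise subspace of a signal of known rank, which may be proportional to $M$. Here the G-MUSIC estimator is in general not optimal. We compute the optimal error and give estimators that approach it. With few sources, the two errors are given by the arithmetic and geometric means of one explicit function, and their ratio can be arbitrarily large.

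**Notation:** For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $(\cdot)^H$ is the conjugate transpose. The Euclidean norm of a vector or tensor is $|\cdot|$, and $D^kF$ is the $k$-th derivative of $F$. Constants $C$ do not depend on $N$, and the index $N$ is often omitted. A quantity is *negligible* if it is exponentially small in $N$. A *cutoff* is a mollified indicator function whose derivatives of each fixed order are bounded by a power of $N$. Contours run counterclockwise.

## I. Introduction

Subspace methods such as MUSIC [2] locate sources through the function $\mathbf b^H\boldsymbol\Pi\mathbf b$, where $\boldsymbol\Pi$ projects onto the noise subspace and $\mathbf b$ is a steering vector. When $M$ and $N$ are comparable, the sample eigenvectors give an inconsistent estimate of this function. Following the programme of Girko [3], Mestre [4] and Mestre and Lagunas [5] found consistent estimators for i.i.d. observations. Vallet, Loubaton and Mestre [1] did so for arbitrary deterministic signals. Their estimator, known as G-MUSIC, was later shown to be uniformly consistent [6] and asymptotically normal [7].

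These results do not say whether one can do better. The Cramér–Rao bound is generally not reached in this regime. Bounds for unbiased estimators do not settle the matter either, since bias is often useful in high dimension. Koltchinskii [8, Section 1.3] points out that G-estimators had not been proved efficient.

The efficiency theory of [8], [9], [10] covers smooth functionals and principal components when the dimension, or the effective rank, is $o(N)$. The Cramér–Rao bound is then attained. In the proportional regime, exact optimality is known for particular problems with a large symmetry group, such as regression with many instruments [11] and tests of sphericity [12]. Higher order expansions and mixture priors give optimal rates for many other functionals [13], [14]. We know of no general result giving the optimal constant when $M/N$ has a positive limit.

This paper proves three results.

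1. For every analytic, Frobenius-Lipschitz functional, the Bhattacharyya series [15] bounds the minimax risk on every spectral norm ball, however small (Theorem 1). Its first term is the Cramér–Rao bound. In our regime the other terms have the same order of magnitude.
2. G-estimators of weighted spectral sums attain this bound, so they are asymptotically minimax with the exact constant (Theorem 2).
3. If the rank of the signal is known exactly, as in [1], the optimal error is smaller. We determine it under the separation condition of [1] (Theorem 3).

The lower bounds average the bias against a prior, as in the van Trees inequality [16]. The new step is to construct a prior, supported in a small ball, that is almost annihilated by a given differential operator of high order. It uses the fact that certain polynomials in many Gaussian variables behave like new Gaussian coordinates, a phenomenon known from [17], [18].

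Section II states the problem, and Section III collects properties of the Bhattacharyya terms. Sections IV, V and VI prove the three theorems. Section VII concludes, and the longer computations are in the appendices.

## II. Problem statement

Let $c_N=M/N\to c\in(0,\infty)$. Let $\mathbf W$ be an $M\times N$ matrix with i.i.d. circular Gaussian entries of variance $1/N$. We observe $\boldsymbol\Sigma$ in one of two models, and put $\hat{\mathbf R}=\boldsymbol\Sigma\boldsymbol\Sigma^H$.

- **Conditional model:** $\boldsymbol\Sigma=\mathbf B+\sigma\mathbf W$, with $\sigma$ known and $c<1$, as in [1]. The parameter is $\vartheta=\mathbf B$, and we put $\mathbf X=\mathbf B\mathbf B^H$.
- **Unconditional model:** $\boldsymbol\Sigma=\mathbf R^{1/2}\mathbf W$. The parameter is $\vartheta=\mathbf R>0$, and we put $\mathbf X=\mathbf R$.

The parameter lies in a real vector space $E$, of rectangular or Hermitian matrices respectively. The sufficient statistic $\mathbf S\in E$ is $\boldsymbol\Sigma$ or $\hat{\mathbf R}$. The Fisher information is $N$ times the inner product
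$$\langle\mathbf H,\mathbf H'\rangle_\vartheta=2\sigma^{-2}\,\mathrm{Re}\,\mathrm{Tr}[\mathbf H\mathbf H'^H]\qquad\text{or}\qquad\mathrm{Tr}[\mathbf R^{-1}\mathbf H\mathbf R^{-1}\mathbf H'].\tag{1}$$
To complexify $E$, we treat $\mathbf B$ and $\mathbf B^H$ as independent matrices, or allow $\mathbf R$ to be non-Hermitian.

We fix a sequence $\vartheta_N$ of bounded norm. In the unconditional model, $\|\mathbf R_N^{-1}\|$ is also bounded.

**Definition 1.** A sequence of real functions $F=F_N$ is *regular* if, for some $r,L>0$ independent of $N$, it extends holomorphically to the complex ball $\|\vartheta-\vartheta_N\|<r$ and satisfies $|DF(\vartheta)[\mathbf H]|\le L\|\mathbf H\|_F$ there.

The main example is $\mathrm{Tr}[\boldsymbol\Theta h(\mathbf X)]$, where $\boldsymbol\Theta$ is Hermitian, $\|\boldsymbol\Theta\|_F\le1$, and $h$ is bounded and holomorphic within a fixed distance of the spectrum of $\mathbf X_N$. Regularity follows from Cauchy's formula and the resolvent identity. The choice $\boldsymbol\Theta=\mathbf b\mathbf b^H$ gives quadratic forms, and $\boldsymbol\Theta=M^{-1/2}\mathbf I$ gives linear spectral statistics.

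The *Bhattacharyya terms* of $F$ are
$$V_k(F,\vartheta)=\frac{|D^kF(\vartheta)|^2}{k!\,N^{k-1}},\qquad k\ge1,\tag{2}$$
where the tensor norm is induced by (1). Thus $V_1/N$ is the Cramér–Rao bound. Our object of study is
$$\mathcal R_N(\mathcal A)=\inf_T\ \sup_{\vartheta\in\mathcal A}\ N\,\mathbb E_\vartheta\big(T-F(\vartheta)\big)^2,\tag{3}$$
where $T$ ranges over all estimators. We write $\mathcal B_N(\epsilon)=\{\vartheta\in E:\|\vartheta-\vartheta_N\|\le\epsilon\}$.

## III. Properties of the Bhattacharyya terms

The first lemma is a form of the classical variance expansion. It is proved in Appendix A.

**Lemma 1.** *Let $T$ be a bounded real statistic with mean $\mu(\vartheta)$. For fixed $k$,*
$$N\,\mathrm{Var}_\vartheta T=\big(1+O(1/N)\big)\sum_{j\le k}V_j(\mu,\vartheta)+r_k,\qquad r_k\ge0.\tag{4}$$
*If $T$ is a smooth function of $\mathbf S$, then $r_k\le Ck^{-1}\,\mathbb E\|\nabla_{\mathbf W}T\|_F^2$, with $C$ independent of $k$.*

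Equip $E$ with the inner product (1) at $\vartheta_N$, and set
$$\check F(x)=\sqrt N\,F(\vartheta_N+x/\sqrt N),\qquad\|x\|_*=\|x\|/\sqrt N.$$
Then $\|x\|_*\le C|x|/\sqrt N$. If $g$ is a standard Gaussian vector of $E$, or of a subspace of $E$, then $\|g\|_*$ has bounded moments and $\mathbb P(\|g\|_*>C)$ is negligible.

On real polynomials we use the inner product $(P,P')=P(\partial)P'(0)$ and its norm $\|P\|$. If $P=\sum_j\langle a_j,x^{\otimes j}\rangle$ with symmetric tensors $a_j$, then $\|P\|^2=\sum_jj!\,|a_j|^2$. Let $J_xf$ be the Taylor polynomial of $f$ at $x$, of a fixed degree $k$, without its constant term. Then
$$\|J_0\check F\|^2=\sum_{j\le k}V_j(F,\vartheta_N).$$

**Definition 2.** A sequence $P$ of polynomials with bounded degree, bounded norm and no constant term is *primitive* if
$$|(P,P_1P_2)|\le o(1)\,\|P_1\|\,\|P_2\|$$
uniformly over polynomials $P_1,P_2$ without constant term.

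Equivalently, each $a_j$ has spectral norm $o(1)$ when viewed as a matrix with $i$ row indices and $j-i$ column indices, for $0<i<j$.

**Lemma 2.** *Let $F$ be regular. For $\|x\|_*,\|x'\|_*\le r/2$,*
$$\|J_x\check F\|\le CL,\qquad\|J_x\check F-J_{x'}\check F\|\le CL\|x-x'\|_*,$$
*with $C$ independent of $L$. Moreover, $J_0\check F$ is primitive.*

*Proof.* Cauchy's inequalities, applied to $\nabla\check F$, give
$$|D^j\check F(x)[y,y_2,\dots,y_j]|\le C_jL\,|y|\prod_{i\ge2}\|y_i\|_*.\tag{5}$$
Take the supremum over $|y|\le1$, and let $y_2,\dots,y_j$ be independent standard Gaussian vectors. The mean square of the left side is $|D^j\check F(x)|^2$, which proves the first bound. The second follows in the same way, using (5) at order $j+1$ with one argument equal to $x-x'$.

Let $a,a'$ be tensors of orders $i\ge1$ and $j-i\ge1$. With independent standard Gaussian vectors, put $y=a[g_1,\dots,g_{i-1},\cdot]$ and $y'=a'[g'_1,\dots,g'_{j-i-1},\cdot]$. Then $\mathbb E|y|^2=|a|^2$, $\mathbb E|y'|^2=|a'|^2$, and
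$$\langle D^j\check F(0),a\otimes a'\rangle=\mathbb E\,D^j\check F(0)[y,y',g_1,\dots,g_{i-1},g'_1,\dots,g'_{j-i-1}].$$
By (5) and $\|y'\|_*\le C|y'|/\sqrt N$, this is $O(N^{-1/2}|a||a'|)$. $\square$

Let $\varphi$ be the standard Gaussian density, and let $\partial_i^*=x_i-\partial_i$ be the adjoint of $\partial_i$ in $L^2(\varphi)$. The map $P\mapsto P(\partial^*)1$ is an isometry into $L^2(\varphi)$.

**Lemma 3.** *Let $P,P'$ be primitive and let $G=P(\partial^*)1$. On polynomials of bounded degree, with the $L^2(\varphi)$ norm, the operators $P(\partial)$ and $P(\partial^*)$ are bounded. In operator norm,*
$$\text{multiplication by }G=P(\partial^*)+P(\partial)+o(1),\qquad[P(\partial),P'(\partial^*)]=(P,P')+o(1).\tag{6}$$

*Proof.* The operator $\langle a,(\partial^*)^{\otimes i}\otimes\partial^{\otimes l}\rangle$ acts on a tensor of Hermite coefficients by contracting $l$ indices with $a$ and symmetrizing, up to a combinatorial factor. Its norm is therefore at most $C$ times the spectral norm of $a$, viewed as a matrix with $i$ row indices and $l$ column indices. This is at most $C|a|$.

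By the product formula for Hermite polynomials, multiplication by $G$ equals
$$\sum_{j,l}\binom jl\langle a_j,(\partial^*)^{\otimes(j-l)}\otimes\partial^{\otimes l}\rangle.$$
The terms with $0<l<j$ are $o(1)$.

Since $[\partial_i,\partial_j^*]=\delta_{ij}$, the commutator is a sum of operators of the same form, whose tensors are contractions of $a_j$ and $a'_{j'}$ along $l\ge1$ indices. The terms with $l=j=j'$ sum to $(P,P')$. Every other contraction has norm $o(1)$ by primitivity. $\square$

## IV. A lower bound valid for every estimator

**Theorem 1.** *In either model, let $F$ be regular. For every $k$ and every sufficiently small $\epsilon>0$,*
$$\liminf_{N\to\infty}\Big[\mathcal R_N(\mathcal B_N(\epsilon))-\sum_{j\le k}V_j(F,\vartheta_N)\Big]\ge0.$$

The estimator may be biased and may depend on $\vartheta_N$. The series need not converge, and the admissible $\epsilon$ do not depend on $k$. The proof rests on the next proposition, which involves no statistical model.

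**Proposition 1.** *Let $P$ be primitive, of degree at most $k$, on a subspace of $E$. Let $\epsilon,\delta>0$. For large $N$, there is a smooth probability density $\pi$ on this subspace, supported in $\{\|x\|_*\le\epsilon\}$, such that every smooth function $\beta$ satisfies*
$$\Big|\int(P,J_x\beta)\,\pi(x)\,dx\Big|\le\delta\sup_{\|x\|_*\le\epsilon}|\beta(x)|.$$

### A. Proof of Proposition 1

Since $(P,J_x\beta)=P(\partial)\beta(x)$, it suffices to obtain $\|P(-\partial)\pi\|_{L^1}\le\delta$. A fixed dilation preserves primitivity, so we may assume that $\mathbb P(\|g\|_*>\epsilon/2)$ is negligible. Arguing along subsequences, we may also assume that $\|P\|^2\to v$.

Let $G=P(\partial^*)1$, and let $q$ be a fixed polynomial in one variable. By (6) and induction on the degree of $q$, we have $P(\partial)q(G)=vq'(G)+o(1)$ in $L^2(\varphi)$. Hence
$$P(\partial^*)q(G)=Gq(G)-vq'(G)+o(1).$$
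The left side has mean zero. Taking $q(t)=t^j$ shows that all moments of $G$ converge to those of $\mathcal N(0,v)$.

For $q>0$, put $\pi_0=q(G)\varphi/\mathbb Eq(G)$. Since $P(-\partial)(p\varphi)=\varphi\,P(\partial^*)p$,
$$\|P(-\partial)\pi_0\|_{L^1}=\frac{\mathbb E|Gq(G)-vq'(G)|}{\mathbb Eq(G)}+o(1).$$
If $v=0$, take $q=1$. Otherwise the right side tends to $v\int|\psi'|\big/\int\psi$, where $\psi(t)=q(t)e^{-t^2/2v}$. Choose
$$q(t)=\sum_{i=0}^d\frac1{i!}\Big(\frac{t^2}{2v}\Big)^i.$$
Then $\psi$ decreases in $|t|$ from $1$ to $0$, so $\int|\psi'|=2$. Also $\psi\uparrow1$ as $d\to\infty$. For a large fixed $d$, the limit is therefore below $\delta/2$.

Finally, multiply $\pi_0$ by a cutoff equal to $1$ on $\{\|x\|_*\le\epsilon/2\}$ and supported in $\{\|x\|_*\le\epsilon\}$, and renormalize. By Leibniz's rule and the Cauchy–Schwarz inequality, this changes $P(-\partial)\pi_0$ negligibly in $L^1$. $\square$

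### B. Proof of Theorem 1

Let $T$ have normalized risk at most $\rho_N$ on $\mathcal B_N(\epsilon)$. We may assume that $\rho_N$ is bounded, and that $T$ takes its values in the range of $F$ on this ball. Let $\mu$ be its mean, and put $P=J_0\check F$ and $\beta=\check\mu-\check F$.

For $\|x\|_*\le\epsilon'\le\epsilon$, we have $|\beta(x)|\le\sqrt{\rho_N}$. The inner product (1) varies by a factor $1+O(\epsilon')$ on this set. Lemmas 1 and 2 give
$$(1+C\epsilon'+o(1))\rho_N\ge\|J_x\check\mu\|^2\ge2(P,J_x\check\mu)-\|P\|^2\ge\|P\|^2-C\epsilon'+2(P,J_x\beta).$$
Integrate against the density of Proposition 1, taken with radius $\epsilon'$. The last term contributes at most $2\delta\sqrt{\rho_N}$ in absolute value. Let $N\to\infty$, and then $\delta,\epsilon'\to0$. $\square$

## V. Efficiency of G-estimators

Let $\mathbf Q(z)=(\hat{\mathbf R}-z)^{-1}$ and $\hat m=M^{-1}\mathrm{Tr}\,\mathbf Q$. To a function $m(z)$, associate
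$$\begin{aligned}\alpha&=1+\sigma^2c_Nm,&w&=z\alpha^2-\sigma^2(1-c_N)\alpha&&\text{(conditional)},\\ \alpha&=(1-c_N-c_Nzm)^{-1},&w&=z\alpha&&\text{(unconditional)}.\end{aligned}\tag{7}$$
We write $\hat\alpha,\hat w$ when $m=\hat m$. We write $\alpha_N,w_N$ when $m$ is the deterministic equivalent $m_N$ at $\vartheta_N$. This is the Stieltjes transform that solves $m_N=\alpha_NM^{-1}\mathrm{Tr}(\mathbf X_N-w_N)^{-1}$. Let $\mathcal S_N$ be the support of its measure.

We use two known almost sure facts. First, $\hat m-m_N\to0$ off the real axis. Second, a compact interval at a fixed positive distance from $\mathcal S_N\cup\{0\}$ contains no eigenvalue of $\hat{\mathbf R}$ for large $N$. See [1, Theorems 1 and 3] for the conditional model, and [19], [20] for the unconditional one.

**(As 1):** *$\Gamma$ is a fixed closed contour, symmetric about the real axis. For some $\delta>0$ and all large $N$, it lies at distance at least $\delta$ from $\mathcal S_N\cup\{0\}$. On $\Gamma$, we have $\delta\le|\alpha_N|\le1/\delta$, and $w_N$ is at distance at least $\delta$ from the spectrum of $\mathbf X_N$. The function $h$ is holomorphic and uniformly bounded within distance $\delta$ of $w_N(\Gamma)$, and $h(\bar w)=\overline{h(w)}$.*

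For Hermitian $\boldsymbol\Theta$ with $\|\boldsymbol\Theta\|_F\le1$, define a regular functional and its G-estimator by
$$F(\vartheta)=-\frac1{2\pi\mathrm i}\oint_{w_N(\Gamma)}h(w)\,\mathrm{Tr}[\boldsymbol\Theta(\mathbf X-w)^{-1}]\,dw,\tag{8}$$
$$\hat F=-\frac1{2\pi\mathrm i}\oint_\Gamma h(\hat w(z))\,\mathrm{Tr}[\boldsymbol\Theta\mathbf Q(z)]\,\frac{\hat w'(z)}{\hat\alpha(z)}\,dz.\tag{9}$$
We set $\hat F=0$ if (9) is undefined or exceeds $N$ in modulus. If $h$ is holomorphic inside the contour, then $F=\sum h(\gamma_j)\mathbf e_j^H\boldsymbol\Theta\mathbf e_j$, where the sum is over the enclosed eigenvalues $\gamma_j$ of $\mathbf X$, with eigenvectors $\mathbf e_j$.

**Theorem 2.** *Under (As 1), in either model and for every sufficiently small $\epsilon>0$,*
$$\lim_{k\to\infty}\limsup_{N\to\infty}\ \sup_{\vartheta\in\mathcal B_N(\epsilon)}\Big|N\,\mathbb E_\vartheta(\hat F-F)^2-\sum_{j\le k}V_j(F,\vartheta)\Big|=0.\tag{10}$$
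*Moreover, $\hat F$ is asymptotically minimax:*
$$\sup_{\vartheta\in\mathcal B_N(\epsilon)}N\,\mathbb E_\vartheta(\hat F-F)^2-\mathcal R_N(\mathcal B_N(\epsilon))\longrightarrow0.\tag{11}$$

**Remark 1.** When $\Gamma$ surrounds a cluster, the choices $h=1$ and $h(w)=w$ give the eigenprojection and eigenvalue estimators of [1], [4]. For the Capon functional $F=\mathbf b^H\mathbf R^{-1}\mathbf b$, one has $V_k=c^{k-1}F^2+o(1)$. For $c<1$, the optimal error is therefore $1/(1-c)$ times the Cramér–Rao bound.

### Proof of Theorem 2

*Localization.* Let $\mathcal E$ be the set of $\mathbf W$ such that $\|\mathbf W\|\le C$ and, at $\vartheta_N$, the spectrum of $\hat{\mathbf R}$ is at distance at least $\delta/2$ from $\Gamma$ and $|\hat m-m_N|\le\delta'$ on $\Gamma$. By the two facts above and equicontinuity, $\mathbb P(\mathcal E)\to1$. By Gaussian concentration, the $r$-neighborhood of $\mathcal E$ then has negligible complement, for every fixed $r>0$.

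Let $\chi(\mathbf W)$ be a cutoff equal to $1$ on this neighborhood and supported in the $2r$-neighborhood. Put $\tilde{\mathbb E}[\,\cdot\,]=\mathbb E[\chi\,\cdot\,]/\mathbb E\chi$.

Choose $\delta'$, $r$ and $\epsilon_1$ small. On the support of $\chi$, and for all *complex* $\vartheta$ within $\epsilon_1$ of $\vartheta_N$, the quantities $\|\mathbf Q\|$ and $|\hat\alpha|^{\pm1}$ are then bounded on $\Gamma$, and $|\hat w-w_N|\le\delta/2$. These bounds persist under a small fixed perturbation of $\mathbf S$.

The Poincaré inequality and Gaussian integration by parts hold for $\tilde{\mathbb E}$ up to negligible errors. In particular, $\hat m$ and $\hat m'$ have variance $O(N^{-2})$. The trace of a resolvent against a deterministic matrix of bounded Frobenius norm has variance $O(N^{-1})$.

*Bias.* In the conditional model, integration by parts gives
$$\tilde{\mathbb E}\left[\begin{pmatrix}-\hat w/\hat\alpha&\mathbf B\\ \mathbf B^H&-\hat\alpha\end{pmatrix}\begin{pmatrix}-z&\boldsymbol\Sigma\\ \boldsymbol\Sigma^H&-1\end{pmatrix}^{-1}\right]=\mathbf I.$$
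The upper left block of the inverse is $\mathbf Q$. In the unconditional model, integration by parts gives $\tilde{\mathbb E}[(\hat\alpha^{-1}\mathbf R-z)\mathbf Q]=\mathbf I$. Both identities hold up to negligible errors, also for complex $\vartheta$.

In each identity the first factor is affine in $\hat m$. Let $\alpha_0,w_0$ be given by (7) with $m=\tilde{\mathbb E}\hat m$. Multiply by the inverse of the mean of the first factor, which is bounded. Take the trace against $\boldsymbol\Theta$, padded with zeros in the conditional model. The variance bounds give
$$\tilde{\mathbb E}\,\mathrm{Tr}[\boldsymbol\Theta\mathbf Q]=\alpha_0\,\mathrm{Tr}[\boldsymbol\Theta(\mathbf X-w_0)^{-1}]+O(N^{-3/2}).\tag{12}$$

Now expand $h(\hat w)\hat w'/\hat\alpha$ around the mean of $(\hat m,\hat m')$. The linear term contributes a covariance of order $N^{-3/2}$ to $\tilde{\mathbb E}\hat F$. The quadratic remainder contributes the same order, because $|\mathrm{Tr}[\boldsymbol\Theta\mathbf Q]|\le C\sqrt N$. By (12), the main term is the integral (8) taken along $w_0(\Gamma)$. This curve can be deformed into $w_N(\Gamma)$ without meeting a singularity. Hence
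$$\tilde{\mathbb E}\hat F-F(\vartheta)=O(N^{-3/2})$$
on a complex ball. By Cauchy's inequality, this difference is regular with $L=O(N^{-3/2})$. By Lemma 2, each of its Bhattacharyya terms tends to zero, uniformly on a smaller ball.

*Variance.* Multiply $\hat F$ by a cutoff in $\mathbf S$ that equals $1$ at the real values of $\mathbf S$ considered above and is supported where the bounds persist. Call the result $T$. It differs negligibly from $\hat F$ in $L^2$. Its mean differs negligibly from $\tilde{\mathbb E}\hat F$, and so do the derivatives of each fixed order. Also $\mathbb E\|\nabla_{\mathbf W}T\|_F^2\le C$. Lemma 1 now gives (10).

*Minimaxity.* Apply Theorem 1, with radius $\epsilon'$, at points that maximize $\sum_{j\le k}V_j(F,\cdot)$ on $\mathcal B_N(\epsilon-\epsilon')$. Let $\epsilon'\to0$, using Lemma 2. Then let $k\to\infty$, using (10). This proves (11). $\square$

## VI. Efficient estimation of the localization function

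By Theorem 2, G-MUSIC is optimal for the eigenspace of the $M-K$ smallest eigenvalues when these eigenvalues are only known to be small. In [1] they are exactly zero, and this information can be used.

Let $\mathbf B_N$ have rank $K$ and let $\mathbf b$ be a unit vector. The target is now $\eta(\mathbf B)=\mathbf b^H\boldsymbol\Pi\mathbf b$, where $\boldsymbol\Pi$ projects onto the kernel of $\mathbf B\mathbf B^H$. Passing to a subsequence, assume that the eigenvalues and eigenvectors of $\mathbf B_N\mathbf B_N^H$ satisfy
$$\frac1N\sum_{j\le M}\delta_{\gamma_j}\to\nu,\qquad\sum_{j\le M}|\mathbf b^H\mathbf e_j|^2\delta_{\gamma_j}\to\nu_b.$$
Put $\tilde\nu=\nu+(1-c)\delta_0$ and $\eta_0=\nu_b(\{0\})$. With $\Delta=(\gamma-w)(\gamma-w')$, define the following functions of $(w,w')$:
$$a=\sigma^2\!\int\frac{d\nu}\Delta,\quad\tilde a=\sigma^2ww'\!\int\frac{d\tilde\nu}\Delta,\quad e=\sigma^2\!\int\frac{\gamma\,d\nu}\Delta,\quad u_j=\int\frac{\gamma^jd\nu_b}\Delta,\quad\mathbf D=\begin{pmatrix}e&a\\ \tilde a&e\end{pmatrix}.\tag{13}$$
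Let $\varrho(w)=e+\sqrt{a\tilde a}$, evaluated at $(w,\bar w)$. This is the spectral radius of $\mathbf D(w,\bar w)$.

**(As 2):** *We have $\nu(\{0\})>0$. For some $w_*>0$, the positive $\gamma_j$ lie in a fixed compact subset of $(w_*,\infty)$, and $\varrho(w_*)<1$.*

The last inequality is the separation condition of [1]. To see this, put
$$p(w)=1-\sigma^2\int\frac{d\nu}{\gamma-w},\qquad q(w)=wp(w)+\sigma^2(1-c),\qquad\phi=pq.$$
Then $\phi$ is the limit of the function $\phi_N$ of [1]. The divided differences of $p$ and $q$ are $-a$ and $1-e$. Also $p(w)=1-e+w'a$ and $\tilde a=q(w')-w'(1-e)$. Therefore
$$\det(\mathbf I-\mathbf D)=\frac{\phi(w)-\phi(w')}{w-w'}.\tag{14}$$
For $w=w'>0$ we have $\tilde a\ge w^2a$. So $\varrho(w)<1$ holds exactly when $\phi'(w)>0$ and $p(w)>0$, which is the characterization of the gaps of the support in [1, Section IV].

Let $\Gamma$ be a rectangle crossing the real axis at $-1$ and $\phi(w_*)$. By [1, Proposition 1, Section IV and Appendix H], it satisfies (As 1), and $w_N(\Gamma)$ encloses only the eigenvalue $0$.

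For a real polynomial $h$, let $F_h$ and $\hat\eta_h$ be (8) and (9) with this contour and $\boldsymbol\Theta=\mathbf b\mathbf b^H$. On matrices of rank $K$ near $\mathbf B_N$, we have $F_h=h(0)\eta$. Thus every $h$ with $h(0)=1$ gives an estimator of $\eta$, and $h=1$ gives G-MUSIC.

**Lemma 4.** *We have $V_k(F_h,\mathbf B_N)\to v_k(h)$, where*
$$v_k(h)=\frac{\sigma^2}{(2\pi\mathrm i)^2}\oint\!\!\oint h(w)h(w')\,(u_1,u_0)\,\mathbf D^{k-1}\binom{u_0}{u_1}\,dw\,dw'\tag{15}$$
*and both contours are the circle of radius $w_*$. The quantity $v_k(h)$ is the integral of a nonnegative function against $\nu_b\otimes\nu_b$. If $F'$ is given by (8) with any real polynomial and $\boldsymbol\Theta=N^{-1/2}\mathbf I$, then $(J_0\check F_h,J_0\check F')\to0$.*

The proof, in Appendix B, does not use $\varrho(w_*)<1$. Under that condition, $\varrho\le\varrho(w_*)<1$ on the circle, and the series $\sum_kv_k(h)$ has the sum
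$$V(h)=\frac{\sigma^2}{(2\pi\mathrm i)^2}\oint\!\!\oint h(w)h(w')\,\frac{2(1-e)u_0u_1+\tilde au_0^2+au_1^2}{(1-e)^2-a\tilde a}\,dw\,dw'.\tag{16}$$
For $h=1$, the asymptotic variance was obtained in [7].

Let $\mathcal K_N(\epsilon)$ be the set of matrices $\mathbf U\mathbf B\mathbf V$, where $\mathbf B\in\mathcal B_N(\epsilon)$ has rank $K$, and $\mathbf U,\mathbf V$ are unitary with $\mathbf U\mathbf b=\mathbf b$. These rotations preserve every $\gamma_j$ and $|\mathbf b^H\mathbf e_j|$. Including them expresses that the singular vectors are unknown.

**Theorem 3.** *Assume (As 2), and let $V_*$ be the infimum of $V(h)$ over real polynomials with $h(0)=1$. For every $\epsilon>0$,*
$$\liminf_{N\to\infty}\mathcal R_N(\mathcal K_N(\epsilon))\ge V_*.$$
*For every such polynomial,*
$$\lim_{\epsilon\to0}\limsup_{N\to\infty}\ \sup_{\mathbf B\in\mathcal K_N(\epsilon)}\big|N\,\mathbb E_{\mathbf B}(\hat\eta_h-\eta)^2-V(h)\big|=0.$$
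*Thus $V_*$ is the exact local minimax constant.*

**Corollary 1.** *Let $K=o(N)$, and suppose that the positive $\gamma_j$ exceed $\sigma^2\sqrt c$ by a fixed amount. Put*
$$s(t)=\int\frac{c\sigma^2(\gamma+\sigma^2)}{|\gamma-\sigma^2\sqrt c\,\mathrm e^{\mathrm it}|^2}\,d\nu_b(\gamma).$$
*Then*
$$V(1)=\frac1c\Big[\int_0^{2\pi}s^2\,\frac{dt}{2\pi}-\eta_0^2\Big],\qquad V_*=\frac1c\Big[\exp\Big(\int_0^{2\pi}\log s^2\,\frac{dt}{2\pi}\Big)-\eta_0^2\Big].$$

The proof is in Appendix D.

**Remark 2.** Take one source with eigenvalue $\gamma$, let $\mathbf b$ be its steering vector, and put $x=\sigma^4c/\gamma^2$. The optimal polynomial is $h(w)=(1-w/\gamma)^2$, and
$$V_*=\frac{c\sigma^4(\gamma+\sigma^2)^2}{\gamma^4},\qquad\frac{V(1)}{V_*}=\frac{1+x}{(1-x)^3}.$$
When $\gamma$ is twice the separation threshold, G-MUSIC has $80/27$ times the optimal error. The ratio diverges at the threshold.

**Remark 3.** The polynomial can be selected from the data. The functions (13) are expressed through divided differences of $p$ and $\int(\gamma-w)^{-1}d\nu_b$. At $w=\hat w(z)$, these two functions are consistently estimated by $1/\hat\alpha$ and $\mathbf b^H\mathbf Q\mathbf b/\hat\alpha$. For a fixed degree, replacing the nonconstant coefficients of $h$ by consistent estimates changes $\hat\eta_h$ by $o_{\mathbb P}(N^{-1/2})$.

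### A. A lower bound under the rank constraint

**Proposition 2.** *Assume (As 2), except possibly $\varrho(w_*)<1$, and let $\eta_0>0$. For all $k$ and $\epsilon>0$,*
$$\liminf_{N\to\infty}\mathcal R_N(\mathcal K_N(\epsilon))\ge\min_{h(0)=1}\sum_{j\le k}v_j(h).$$

*Proof.* Each $v_j$ is a residue at zero, so it involves finitely many coefficients of $h$. The minimum is therefore attained, at some polynomial $h$. Put $P=J_0\check F_h$. By Lemma 4 and minimality,
$$(P,J_0\check F_{w^j})\to0,\qquad j\ge1.\tag{17}$$

Suppose that, along a subsequence, $T$ has normalized risk at most $\rho$ on $\mathcal K_N(\epsilon)$. Clip $T$ to $[0,1]$, and average $T(\mathbf U\boldsymbol\Sigma\mathbf V)$ over the rotations above. By convexity, the bound $\rho$ is preserved. This is the Hunt–Stein reduction. The mean $\mu$ of $T$ is now invariant under these rotations on the whole of $E$.

*Step 1: coordinates.* Choose bases in which $\mathbf B_N=\mathrm{diag}(\boldsymbol\Lambda,0)$, with $\boldsymbol\Lambda$ invertible of size $K$. Write $\mathbf H\in E$ as $(\mathbf Y,\mathbf Z)$, where $\mathbf Z=\mathbf H_{22}$ and $\mathbf Y$ consists of the other three blocks. Put $\mathbf A_1=\mathbf H_{21}\boldsymbol\Lambda^{-1}$, $\mathbf A_2=\boldsymbol\Lambda^{-1}\mathbf H_{12}$, and
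$$\mathbf U_1=\exp\begin{pmatrix}0&-\mathbf A_1^H\\ \mathbf A_1&0\end{pmatrix},\qquad\mathbf U_2=\exp\begin{pmatrix}0&\mathbf A_2\\ -\mathbf A_2^H&0\end{pmatrix}.$$
Let $\mathbf p$ and $\mathbf q$ be the lower blocks of $\mathbf b$ and $\mathbf U_1^H\mathbf b$, normalized to unit length. This is possible for small $\|\mathbf H\|$ because $\eta_0>0$. The matrix
$$\mathbf U_3=\mathbf I-\frac{(\mathbf p+\mathbf q)(\mathbf p+\mathbf q)^H}{1+\mathbf q^H\mathbf p}+2\mathbf q\mathbf p^H$$
is unitary, maps $\mathbf p$ to $\mathbf q$, and equals $\mathbf I$ at $\mathbf H=0$. Define
$$\Psi(\mathbf Y,\mathbf Z)=\mathbf U_1\,\mathrm{diag}(\boldsymbol\Lambda+\mathbf H_{11},\ \mathbf U_3\mathbf Z)\,\mathbf U_2.$$

On a fixed complex ball, $\Psi$ is holomorphic and uniformly Lipschitz in both matrix norms. Its derivative at $0$ is the identity, and $\Psi(\mathbf Y,0)$ has rank $K$. The functions $\mu\circ\Psi$ and $F_h\circ\Psi$ are invariant under $\mathbf Z\mapsto\mathbf U'\mathbf Z\mathbf V'$, for unitary $\mathbf U',\mathbf V'$ with $\mathbf U'\mathbf p=\mathbf p$.

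*Step 2: transport of $P$.* Let $\check\Psi(x)=\sqrt N(\Psi(x/\sqrt N)-\mathbf B_N)$. Define a linear map $\mathcal C_x$ on Taylor polynomials by
$$\mathcal C_xJ_{\check\Psi(x)}f=J_x(f\circ\check\Psi).$$
By the chain rule, $\mathcal C_x$ is built from tensor products of the maps $y\mapsto D^j\langle y,\check\Psi\rangle(x)$. Lemma 2, with $L=C|y|$, gives $\|\mathcal C_x\|\le C$ and $\|\mathcal C_x-\mathcal C_0\|\le C\|x\|_*$.

The map $\mathcal C_0-I$ raises degrees, so it is nilpotent and $\mathcal C_0^{-1}$ is bounded. Let $P^\sharp=(\mathcal C_0^{-1})^TP$. Since $\mathcal C_0^{-1}$ preserves products modulo terms of degree above $k$, the sequence $P^\sharp$ is primitive.

Let $E_0=\{\mathbf Z=0\}$ and $\beta=(\check\mu-\check F_h)\circ\check\Psi$. Take $x\in E_0$ with $\|x\|_*\le\epsilon'$, where $\epsilon'$ is small. The corresponding parameter lies in $\mathcal K_N(\epsilon)$, so $|\beta(x)|\le\sqrt\rho$. Lemmas 1 and 2 give $\|J_x\beta\|\le C$ and
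$$(\|P\|+C\epsilon')\sqrt\rho+o(1)\ge(P^\sharp,J_x(\check\mu\circ\check\Psi))\ge\|P\|^2-C\epsilon'+(P^\sharp,J_x\beta).\tag{18}$$

*Step 3: the directions that leave the model.* By the first fundamental theorem for the unitary group [21], the invariant polynomials in $\mathbf Z$ are generated by
$$\xi_j=\sqrt N\,\mathbf p^H(\mathbf Z\mathbf Z^H)^j\mathbf p,\qquad\zeta_j=\mathrm{Tr}(\mathbf Z\mathbf Z^H)^j,\qquad j\ge1.$$
We regard these as polynomials in $x=\sqrt N\,\mathbf H$. They are primitive by Lemma 2.

Their norms are bounded below. Indeed, in the Wick expansion described in Appendix B, all terms of these squared norms are nonnegative. The term that pairs the factors in order is bounded below, because $M-K$ and $N-K$ are of order $N$.

Generators of different degrees are orthogonal. Averaging over $\mathbf p$ gives
$$(\xi_j,\zeta_j)=\frac{\sqrt N}{M-K}\|\zeta_j\|^2\to0.$$
Consider the nonconstant monomials $\omega$ in these generators, of degree at most $k$ in $x$. Their number is bounded. By the commutation relation in (6), their Gram matrix is asymptotically diagonal, with diagonal entries bounded above and below.

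We claim that $(P^\sharp,\omega)\to0$ for each such monomial.

- If $\omega$ has at least two factors, this follows from primitivity.
- If $\omega=\zeta_j$, it follows from the last assertion of Lemma 4. Indeed, $\zeta_j=\check F'\circ\check\Psi$ for the polynomial $w^j$.
- If $\omega=\xi_j$, it follows from (17). Indeed, $\check F_{w^j}\circ\check\Psi=(F_1\circ\Psi)\,\xi_j$, and by Lemma 2 the Taylor polynomial of this product is $\eta_0\xi_j+o(1)$.

By invariance,
$$J_x\beta=J_x(\beta|_{E_0})+\sum_\omega c_\omega\,\omega,$$
where the $c_\omega$ are polynomials on $E_0$. The inner product factorizes over $E_0$ and its orthogonal complement, so the $c_\omega$ have bounded norm. Primitivity and the claim give
$$(P^\sharp,c_\omega\omega)=c_\omega(0)(P^\sharp,\omega)+o(1)=o(1),$$
uniformly in $x$.

*Step 4: averaging.* Up to $o(1)$, the last term of (18) is therefore $(P^\sharp|_{E_0},J_x(\beta|_{E_0}))$. The restriction $P^\sharp|_{E_0}$ is primitive. Integrate (18) against the density given by Proposition 1 on $E_0$. Letting $N\to\infty$ and then $\delta,\epsilon'\to0$, we obtain $\rho\ge\lim\|P\|^2=\sum_{j\le k}v_j(h)$. $\square$

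### B. Proof of Theorem 3

The assertion about $\hat\eta_h$ follows from (10) and Lemmas 2 and 4, since its risk is invariant under the rotations.

For the lower bound, we must exchange the minimum over $h$ with the limit in $k$. This is done by the following lemma, proved in Appendix C.

**Lemma 5.** *Assume (As 2) and $\eta_0>0$. Suppose that, for some $\lambda>1$ and every $k$,*
$$\min_{h(0)=1}\sum_{j\le k}\lambda^{2j}v_j(h)\le\rho.$$
*Then $V_*\le\rho$.*

First let $\eta_0>0$. For $\lambda>1$ close to $1$, we have $\mathbf B_N/\lambda\in\mathcal B_N(\epsilon/2)$. The model at $\mathbf B_N/\lambda$ is equivalent to the model at $\mathbf B_N$ with noise level $\lambda\sigma$. This change multiplies $v_j$ by $\lambda^{2j}$. Proposition 2 at this point, followed by Lemma 5, gives the result.

Now let $\eta_0=0$. Rotate $\mathbf B_N$ by a small fixed angle, in the plane spanned by $\mathbf b$ and a noise vector orthogonal to $\mathbf b$. This replaces $\nu_b$ by $(1-t)\nu_b+t\delta_0$ for a small $t>0$. By Lemma 4, the new constant is at least $(1-t)^2V_*$. Apply the first case and let $t\to0$. $\square$

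## VII. Conclusions

When the dimension is comparable to the number of snapshots, the Bhattacharyya series takes the place of the Cramér–Rao bound. It bounds the local risk of every estimator, and G-estimators attain it. An exact rank constraint lowers the optimal error to $V_*$, which is approached by inserting a polynomial in the contour integral that defines G-MUSIC.

These results concern Gaussian noise and quadratic loss. Theorem 3 treats the localization function at a given vector. It does not assert that angle estimates obtained by minimizing this function are optimal for a known array geometry.

## Appendix A. Proof of Lemma 1

Let $L_{\mathbf H}$ be the likelihood ratio of $\vartheta+\mathbf H$ to $\vartheta$. Write its Taylor series as $\sum_j\langle\ell_j,\mathbf H^{\otimes j}\rangle$, so that $D^j\mu/j!=\mathbb E[T\ell_j]$. A Gaussian integral gives, in the two models,
$$\mathbb E[L_{\mathbf H}L_{\mathbf H'}]=\exp\big(N\langle\mathbf H,\mathbf H'\rangle_\vartheta\big)\qquad\text{or}\qquad\det(\mathbf I-\mathbf R^{-1}\mathbf H\mathbf R^{-1}\mathbf H')^{-N}.$$
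Only terms of equal degree in $\mathbf H$ and $\mathbf H'$ occur. Hence $\ell_j$ and $\ell_{j'}$ are orthogonal for $j\ne j'$.

In the conditional model, the covariance of $\ell_j$ is $N^j/j!$ times the identity on symmetric tensors. In the unconditional model, whiten so that $\mathbf R=\mathbf I$. The term of bidegree $(j,j)$ is then
$$\frac1{j!}\sum_{\tau\in S_j}N^{\#\tau}\,\mathrm{Tr}[\mathbf U_\tau\mathbf H^{\otimes j}\mathbf H'^{\otimes j}],$$
where $\#\tau$ counts cycles and the unitary $\mathbf U_\tau$ permutes tensor factors. The covariance is thus $(N^j/j!)(\mathbf I+O(1/N))$ in operator norm. Projecting $T$ onto the span of the entries of $\ell_1,\dots,\ell_k$ gives (4).

The entries of all the $\ell_j$ span the square integrable functions of $\mathbf S$. Indeed, a function orthogonal to them has mean zero near $\vartheta$, and so vanishes by uniqueness of Laplace transforms.

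In the conditional model, $\ell_j$ belongs to the Wiener chaos of order $j$ of $\mathbf W$. In the unconditional model it belongs to the chaos of order $2j$, because under $\mathbf R+\mathbf H$ the mean of a Hermite polynomial of degree $d$ is homogeneous of degree $d/2$ in $\mathbf H$. Finally, the chaos components $T_d$ satisfy $N\sum_dd\,\mathbb ET_d^2\le C\,\mathbb E\|\nabla_{\mathbf W}T\|_F^2$. This bounds $r_k$. $\square$

## Appendix B. Proof of Lemma 4

Let $\tilde{\mathbf b}=(\mathbf b,0)$ and
$$\mathcal G(w)=\begin{pmatrix}-w&\mathbf B\\ \mathbf B^H&-1\end{pmatrix}^{-1}=\begin{pmatrix}(\mathbf X-w)^{-1}&(\mathbf X-w)^{-1}\mathbf B\\ \mathbf B^H(\mathbf X-w)^{-1}&w(\mathbf B^H\mathbf B-w)^{-1}\end{pmatrix}.$$
For real polynomials, $(P,P')=\mathbb E[P(g)\overline{P'(g)}]$, where $g$ is a standard complex Gaussian vector in the complexification of $E$. Expanding the resolvent therefore gives
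$$V_k(F_h,\mathbf B)=N\,\mathbb E\Big|\frac1{2\pi\mathrm i}\oint h(w)\,\tilde{\mathbf b}^H\mathcal G(\mathcal W\mathcal G)^k\tilde{\mathbf b}\,dw\Big|^2,\qquad\mathcal W=\sigma\begin{pmatrix}0&\mathbf W_1\\ \mathbf W_2^H&0\end{pmatrix},$$
where $\mathbf W_1,\mathbf W_2$ are independent copies of $\mathbf W$.

Wick's formula writes this expectation as a sum over bijections between the $k$ factors $\mathcal W$ and their conjugates. Each term is $(\sigma^2/N)^k$ times a product of bounded bilinear forms and of traces of size $O(N)$. Every trace uses at least one of the $k-1$ interior factors $\mathcal G$ of the first word. There are $k-1$ traces only if consecutive factors are paired with consecutive factors in the same order, that is, only for the identity bijection. The other bijections contribute $O(1/N)$ to $V_k$.

In the identity term, the traces of the blocks of $\mathcal G$ produce $a,e,e,\tilde a$, and the two bilinear forms produce $u_0$ or $u_1$. Summing over the block indices gives (15).

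Each of the functions in (13) has the form $\int g_\gamma(w)g_\gamma(w')$ against a positive measure, where $g_\gamma$ is a real rational function. Expanding the matrix product thus writes $v_k(h)$ as a sum of integrals of squares of real residues. This proves nonnegativity.

For the last assertion, the second word is closed into a trace and the prefactor is $\sqrt N$. There are still at most $k-1$ traces, so the inner product is $O(N^{-1/2})$. $\square$

## Appendix C. Proof of Lemma 5

Decrease $\lambda$ so that $\lambda^2\varrho(w_*)<1$. In the disc $|w|\le w_*$, the only singularity of the functions (13) is at zero, where $\varrho\to\infty$.

*Walks.* We represent powers of $\mathbf D$ by walks on $\{1,2\}$. A step $s=(i,j,\gamma)$ goes from $i$ to $j$ and carries the function
$$g_s(w)=\frac{\sqrt\gamma}{\gamma-w}\ \ (i=j),\qquad\frac1{\gamma-w}\ \ (1\to2),\qquad\frac w{\gamma-w}\ \ (2\to1).$$
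The variable $\gamma$ has measure $\sigma^2\tilde\nu$ in the last case and $\sigma^2\nu$ otherwise. For a walk $\mathbf s$, let $g_{\mathbf s}$ be the product over its steps. Then $(\mathbf D^l)_{ij}$ is the integral of $g_{\mathbf s}(w)g_{\mathbf s}(w')$ over walks of length $l$ from $i$ to $j$.

Keeping only the atom at zero of $\nu_b$ in (15), we obtain
$$v_k(h)\ge\sigma^2\eta_0^2\int\big(\mathrm{Res}_0[w^{-2}h\,g_{\mathbf s}]\big)^2\,d\mathbf s,\tag{19}$$
where the walks have length $k-1$ and go from $2$ to $1$.

The alternating walk with all $\gamma=0$ shows that the coefficients of $h$ satisfy $h_i^2\le C^iv_{2i}(h)$. A diagonal extraction from the minimizers in the hypothesis therefore gives a power series $h$ with
$$h_0=1,\qquad\sum_k\lambda^{2k}v_k(h)\le\rho.$$
It has a positive radius of convergence.

For a walk $\mathbf s$ of length $l$ starting at $2$, put
$$A_l(\mathbf s,\gamma)=\mathrm{Res}_{z=0}\,\frac{h(z)g_{\mathbf s}(z)}{z^2(\gamma-z)}.$$
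If $\mathbf s$ ends at $2$, append the step $(2,1,0)$, whose function is $-1$. Then append $(1,2,\gamma)$ and $(2,1,0)$. Applying (19) to these longer walks gives
$$\iint A_l^2\,d\mathbf s\,d\nu(\gamma)\le C\lambda^{-2l}.\tag{20}$$
The same bound holds with $\tilde\nu$, since $\tilde\nu\le C\nu$.

*Analytic continuation.* Let $\mathcal O=\{0<|w|<w_*:\lambda^2\varrho(w)>1\}$. At $(w,\bar w)$, the functions $e$, $\log a$ and $\log\tilde a$ are subharmonic, so $\varrho$ is subharmonic. By the maximum principle, every component of $\mathcal O$ has zero in its closure. Since $\mathcal O$ contains a punctured disc, it is connected.

The vector $\psi=(\sqrt a,\sqrt{\tilde a})$ satisfies $\mathbf D(w,\bar w)\psi=\varrho\psi$. Let $\mathbb E_w$ refer to the Markov chain that starts at $2$ and takes the step $s=(i,j,\gamma)$ with density $|g_s(w)|^2\psi_j/(\varrho\psi_i)$. Denote its first $l$ steps by $\mathbf s_l$. For each step,
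$$\frac{1-g_s(z)/g_s(w)}{z-w}=-\frac{\tau_s(w)}{\gamma-z},$$
where $\tau_s=\gamma/w$ for a step $2\to1$, and $\tau_s=1$ otherwise.

Telescope this identity along the first $L$ steps. Multiply by $h(z)/z^2$, integrate over a small fixed circle enclosing $w$, and take $\mathbb E_w$. The remainder is controlled by the Cauchy–Schwarz bound
$$\Big|\mathbb E_w\frac{g_{\mathbf s_L}(z)}{g_{\mathbf s_L}(w)}\Big|\le C(w)\Big(\frac{\varrho(z)}{\varrho(w)}\Big)^{L/2}.$$
For small $w\ne0$, this tends to zero uniformly on the circle. Hence
$$\frac{h(w)-h_0-h_1w}{w^2}=-\sum_{l\ge0}\mathbb E_w\Big[\frac{\tau_{s_{l+1}}(w)\,A_l(\mathbf s_l,\gamma_{l+1})}{g_{\mathbf s_l}(w)}\Big].\tag{21}$$

By (20) and Cauchy–Schwarz, the $l$-th term is at most $C(w)(\lambda^2\varrho(w))^{-l/2}$. The series thus converges throughout $\mathcal O$.

To see that its sum is real analytic, cancel $g_{\mathbf s_l}(w)$ against the density and replace $\bar w$ by an independent variable $w'$. Each term is then holomorphic in $(w,w')$ near a given point $(w_0,\bar w_0)$ with $w_0\in\mathcal O$. It is bounded there by
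$$C\lambda^{-l}\,\varrho(w')^{l/2}\,\big|e+\sqrt{a\tilde a}\big|^{-l},$$
which decays geometrically on a small neighborhood of that point.

The sum is therefore real analytic on the connected set $\mathcal O$, and it is holomorphic near zero. It follows that it is holomorphic on $\mathcal O$. So $h$ extends holomorphically to $\mathcal O\cup\{0\}$.

*Polynomial approximation.* For $1\le t\le\lambda$, put $\Omega_t=\{|w|\le w_*:t\varrho(w)\ge1\}$, including zero. This is a compact subset of $\mathcal O\cup\{0\}$.

Its complement is connected. Replacing $\sigma^2$ by $t\sigma^2$, it suffices to check this for $t=1$. On the boundary of a bounded component of the complement we would have $\varrho=1$, and hence $\mathrm{Im}\,\phi=0$ by (14). The maximum principle would make $\phi$ constant, whereas $\phi$ has a pole at zero.

By Runge's theorem, there are polynomials $h^{(n)}$ converging uniformly to $h$ on $\Omega_\lambda$. They may be taken real, with $h^{(n)}(0)=1$. Compute (15) on a cycle in the interior of $\Omega_\lambda$ that winds once around $\Omega_1$ and avoids it. On this cycle $\varrho\le1-\delta$ for some $\delta>0$. Consequently,
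$$\sum_kv_k(h^{(n)}-h)\le C\sup_{\Omega_\lambda}|h^{(n)}-h|^2\longrightarrow0.$$
Since $(\sum_kv_k)^{1/2}$ is a seminorm, $V(h^{(n)})\to\sum_kv_k(h)\le\rho$. $\square$

## Appendix D. Proof of Corollary 1

Here $\nu=c\delta_0$, so $e=0$, $\tilde a=\sigma^2$ and $a=\sigma^2c/(ww')$. With $r=\sigma^2\sqrt c$, we have $\varrho(w)=r/|w|$, and (As 2) holds.

Put $g(w)=h(w)/[(\gamma-w)(\gamma'-w)]$. Formula (16) is the integral against $d\nu_b(\gamma)\,d\nu_b(\gamma')$ of
$$\frac{\sigma^2}{(2\pi\mathrm i)^2}\oint\!\!\oint g(w)g(w')\,\frac{ww'(\gamma+\gamma'+\sigma^2)+\sigma^2c\gamma\gamma'}{ww'-r^2}\,dw\,dw'.$$
Expanding $(ww'-r^2)^{-1}$ in a geometric series, this equals
$$c\sigma^4(\gamma+\sigma^2)(\gamma'+\sigma^2)\int_0^{2\pi}|g(r\mathrm e^{\mathrm it})|^2\frac{dt}{2\pi}-\frac{h(0)^2}c\,\mathbf 1_{\{\gamma=\gamma'=0\}}.$$
For $h(0)=1$, we obtain
$$V(h)=\frac1c\Big[\int_0^{2\pi}|h(r\mathrm e^{\mathrm it})|^2s(t)^2\frac{dt}{2\pi}-\eta_0^2\Big].$$
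The function $s$ is positive, continuous and even. By Szegő's theorem [22], the infimum of the integral over polynomials with $h(0)=1$ is the geometric mean of $s^2$. Since $s$ is even, real polynomials suffice. $\square$
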